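# Degenerate resonances: multiple normal frequencies and the limits of persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A resonant torus of an integrable system is foliated by lower-dimensional tori with vanishing normal frequencies. We fix a Bryuno rotation vector and consider formal solutions, in integer or fractional powers of the perturbation parameter $\varepsilon$, which are non-degenerate to some finite order. We prove that each of them yields analytic invariant tori, outside a set of $\varepsilon$ whose measure vanishes to any prescribed order at the origin. The normal frequencies may coincide. We also show that non-degeneracy cannot be dropped: in every codimension larger than one there are Bryuno vectors and arbitrarily small analytic potentials for which no torus survives $C^1$-close to the unperturbed ones.*

## 1. Introduction

Let $\varphi=(\alpha,\beta)\in\mathbb T^r\times\mathbb T^s$ be angles, let $I=(A,B)$ be the conjugate actions, and consider

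$$\mathcal H=\omega\cdot A+\tfrac12A\cdot A+\tfrac12B\cdot B+\varepsilon f(\alpha,\beta),\tag{1.1}$$

with $f$ real-analytic and bounded for $|\operatorname{Im}\varphi_j|<\kappa$. Write $f=\sum_\nu e^{i\nu\cdot\alpha}f_\nu(\beta)$, $|\nu|=\sum_j|\nu_j|$, and $\partial_\omega$ for the derivative along $\omega$. The vector $\omega$ is fixed and satisfies the *Bryuno condition*

$$\sum_{j\ge0}2^{-j}\log\frac1{\Gamma(2^j)}<\infty,\qquad \Gamma(N)=\min_{0<|\nu|\le N}|\omega\cdot\nu|.\tag{1.2}$$

We look for invariant tori of the form

$$\alpha=\psi+\mathbf a(\psi),\qquad\beta=\mathbf b(\psi),\qquad\psi\in\mathbb T^r,\qquad\dot\psi=\omega.\tag{1.3}$$

For $\varepsilon=0$ there is one for each constant $\mathbf b$.

Gentile and Gallavotti [GG] treated Diophantine $\omega$ and critical points of $f_0$ whose Hessian has non-zero, *pairwise distinct* eigenvalues. They proved that the corresponding torus survives for a set of $\varepsilon$ of density one at the origin, and left the case of repeated eigenvalues open. Gentile [Ge] extended their theorem to Bryuno vectors, still with distinct eigenvalues. Appendix A1 reviews other results. We first remove this hypothesis.

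**Theorem 1.** *Consider (1.1) with $\omega$ satisfying (1.2), and suppose that $\partial f_0(\beta_0)=0$ and $\det\partial^2f_0(\beta_0)\ne0$. For every integer $k\ge1$ and every $\sigma\in(0,\kappa)$ there are $\bar\varepsilon>0$, a set $\mathcal E\subset(0,\bar\varepsilon]$ and functions $\mathbf a(\psi;\varepsilon),\mathbf b(\psi;\varepsilon)$ with the following properties.*

*(i) For $\varepsilon\in\mathcal E$, (1.3) is an invariant torus.*

*(ii) For $\varepsilon\le\bar\varepsilon$, the measure of $(0,\varepsilon)\setminus\mathcal E$ is at most $\varepsilon^k$.*

*(iii) The map $\varepsilon\mapsto(\mathbf a,\mathbf b)$ is of class $C^k$ from $[0,\bar\varepsilon]$ to the bounded real-analytic functions on $|\operatorname{Im}\psi_j|<\sigma$. It equals $(0,\beta_0)$ at $\varepsilon=0$.*

In fact the Hessian may be singular, and $f_0$ may even be constant. Consider more generally

$$\mathcal H=h(I)+\varepsilon f(\varphi,I,\varepsilon),\qquad\partial h(0)=(\omega,0).\tag{1.4}$$

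Here $h$ and $f(\cdot,\varepsilon)$ belong to the Banach space of bounded real-analytic functions on $\{|\operatorname{Im}\varphi_j|<\kappa,\ |I_j|<\kappa\}$, and $f$ is $C^\infty$ in $\varepsilon\in[0,1]$. Averaging over $\alpha$ to all orders gives a formal power series $\mathcal K(I,\beta,\varepsilon)$ in $(I,\varepsilon)$; see Section 2.

**Definition 1.** *A* formal equilibrium *consists of an integer $p\ge1$ and real formal power series $I(t),\beta(t)$, with $I(0)=0$, which solve $\partial_{(I,\beta)}(\mathcal K-\omega\cdot A)=0$ for $\varepsilon=t^p$. It is* non-degenerate *if, along it, neither $\det\partial^2_{(I,\beta)}\mathcal K$ nor $\det\partial^2_{(B,\beta)}\mathcal K$ is the zero series.*

**Theorem 2.** *Suppose that $\omega$ satisfies (1.2) and that (1.4) has a non-degenerate formal equilibrium. Then the conclusions of Theorem 1 hold with $\beta_0=\beta(0)$, the regularity in (iii) being with respect to $t=\varepsilon^{1/p}$. The actions on the torus have the same regularity and vanish at $t=0$.*

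One would like to assume nothing about the perturbation. For convex $h$, Diophantine $\omega$ and $s=1$, Cheng [C] proved that one torus survives every sufficiently small analytic perturbation. Non-degeneracy has been expected to be unnecessary for $s\ge2$ as well; see [CG]. The next theorem shows that, for Bryuno vectors, smallness alone is not enough.

Call a torus (1.3) *regular* if $(\mathbf a,\mathbf b):\mathbb T^r\to\mathbb R^{r+s}$ is $C^1$ and its Jacobian matrix has Hilbert–Schmidt norm at most $1/4$ everywhere. The tori of Theorems 1 and 2 are regular for small $\varepsilon$.

**Theorem 3.** *Let $r,s\ge2$.*

*(i) There are a Bryuno vector $\omega$ and real trigonometric polynomials $F^{(j)}(\alpha,\beta)$, tending to zero uniformly on every complex strip, such that (1.1) with $\varepsilon f$ replaced by $F^{(j)}$ has no regular invariant torus.*

*(ii) The same holds for a suitable Diophantine $\omega$, with $F^{(j)}\to0$ in $C^\infty$.*

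*Remarks.* (1) Theorem 3 implies that Theorem 2 becomes false if the word "non-degenerate" is deleted; see the end of Section 6.

(2) If $f_0$ is a Morse function, Theorem 1 gives at least $2^s$ tori for most small $\varepsilon$.

(3) Negative $\varepsilon$ in (1.1) is covered by changing the sign of $f$.

The difference of two normal frequencies need not vary with $\varepsilon$, so its resonances with $\omega$ cannot be avoided by excluding parameters. *We keep these resonances in the normal form and show that, off a small set, they hardly change the $\varepsilon$-derivative of each single frequency.* We use an iteration of KAM type, not a resummation.

Section 2 constructs approximate tori and deduces Theorem 1 from Theorem 2. Section 3 treats the linearized equation and Section 4 the nonlinear step. Section 5 completes the proof of Theorem 2. Section 6, which is independent of the others, proves Theorem 3.

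## 2. Formal equilibria

By (1.2), $\log\Gamma(N)=o(N)$. Hence $\partial_\omega$ is invertible on functions holomorphic in the open strip and with zero $\alpha$-mean. So is $\partial h(I)\cdot\partial_\varphi=\partial_\omega+O(I)$, on formal series in $I$ with such coefficients. Proceeding order by order in $\varepsilon$, we find a unique formal series $\chi=O(\varepsilon)$ in $(I,\varepsilon)$, with zero $\alpha$-mean, such that

$$\mathcal K=\exp(\{\cdot,\chi\})\,\mathcal H$$

does not depend on $\alpha$. This is the series in Definition 1.

For (1.1) one finds

$$\mathcal K=\omega\cdot A+\tfrac12I\cdot I+\varepsilon f_0+\varepsilon^2V_2+O(\varepsilon^2|I|+\varepsilon^3),\qquad V_2=\sum_{\nu\ne0}\frac{\nu\cdot\nu\,|f_\nu|^2+|\partial f_\nu|^2}{2(\omega\cdot\nu)^2}.$$

The equation for $I$ gives $I=O(\varepsilon^2)$. What remains is to find a critical point of a series $\mathcal V(\beta)=\varepsilon f_0+\varepsilon^2V_2+O(\varepsilon^3)$. By Schur's formula, both determinants in Definition 1 have the form $(1+O(\varepsilon^2))\det(\partial^2\mathcal V+O(\varepsilon^4))$.

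Under the hypotheses of Theorem 1, the formal implicit function theorem gives an equilibrium with $p=1$. Both determinants then begin with $\varepsilon^s\det\partial^2f_0(\beta_0)$. *Thus Theorem 1 follows from Theorem 2.*

*Remark.* The same computation gives non-degenerate formal equilibria in the following two cases, for any $s$.

(a) The function $f_0$ has a Morse–Bott critical manifold, possibly all of $\mathbb T^s$, on which $V_2$ has a non-degenerate critical point.

(b) The Taylor series of $f_0-f_0(\beta_0)$ at $\beta_0$ begins with a form $g$ of degree $p+1$, and $\partial g(\zeta)+\partial V_2(\beta_0)=0$ has a real solution with $\det\partial^2g(\zeta)\ne0$. Here $\beta(t)=\beta_0+t\zeta+\cdots$.

We now fix a non-degenerate formal equilibrium. Let $\ell\ge1$ be the larger of the orders of vanishing in $t$ of the two determinants, and put $m=2s$. We use canonical coordinates $(\theta,y,z)$, with $y\in\mathbb C^r$ and $z\in\mathbb C^m$, on the domains

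$$\mathcal O(\sigma,\varrho)=\{|\operatorname{Im}\theta_j|<\sigma,\ |y_j|<\varrho,\ |z_j|<\varrho\}.$$

The Poisson bracket is $\{F,G\}=F_\theta\cdot G_y-F_y\cdot G_\theta+F_z\cdot\mathsf JG_z$, with $\mathsf J$ the standard symplectic matrix. Averages over the angles are written $\langle\cdot\rangle$. Any Hamiltonian on such a domain can be written as

$$\begin{aligned}H&=\text{const}+\omega\cdot y+E+\tfrac12y\cdot T(\theta)y+\tfrac12z\cdot Q(\theta)z+O_3(y,z),\\ E&=E_0(\theta)+E_1(\theta)\cdot y+E_2(\theta)\cdot z+z\cdot E_3(\theta)y,\qquad\langle E_0\rangle=0.\end{aligned}\tag{2.1}$$

We call $E$ the *error* and put $|E|=\max_j\sup|E_j|$. If $E=0$, then $y=z=0$ is an invariant torus with $\dot\theta=\omega$.

For an interval $J$, let $D(J)$ be the complex disc with the same centre and radius $|J|$, and let $nD(J)$ be the concentric disc of radius $n|J|$. Let $\mathcal H^J_t$ be the Taylor polynomial of $t\mapsto\mathcal H|_{\varepsilon=t^p}$ at the centre of $J$, of a fixed degree $k_0$. Families indexed by $t$ are holomorphic in $t$, and *real* means real for real arguments.

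**Lemma 1.** *Fix $\sigma_0<\kappa$ and integers $b\ge1$, $k_0>b$, $M\ge8\ell$. There are matrices $Q_*(t),T_*(t)$ and real canonical maps $\Phi^0_t$ such that the following holds whenever $t_0$ is small, $J\subset[t_0/2,t_0]$ has length $\gamma_0=t_0^M$, and $t\in D(J)$.*

*(i) $\Phi_t^0$ maps $\mathcal O(\sigma_0,\gamma_0^{1/2})$ into a fixed compact subset of the domain of $\mathcal H$. For $\mathcal H_t^J\circ\Phi^0_t$ one has $|E|,|Q-Q_*|,|T-T_*|\le\gamma_0^b$. Moreover $|T_*^{-1}|\le\gamma_0^{-1/2}$.*

*(ii) $\Phi^0_t(\theta,0,0)$ is analytic at $t=0$, where it gives $\varphi=(\theta,\beta_0)$, $I=0$.*

*(iii) The eigenvalues $\lambda_j(t)$ of $Q_*(t)\mathsf J$ are holomorphic on $D(J)$, and $|\lambda_j'-v_j|\le\gamma_0^{1/2}$ for constants $v_j=v_j(J)$ with $\gamma_0^{1/4}\le|v_j|\le\gamma_0^{-1/4}$.*

*Proof.* Let $P=M(b+2)+1$. On $D(J)$, $\mathcal H^J_t$ differs by $O(t_0^{P+1}+\gamma_0^{k_0+1})$ from the Taylor polynomial of $\mathcal H$ of degree $P$ at $\varepsilon=0$. Truncate $\chi$ at total degree $P$ in $(I,\varepsilon)$. Its time-one map transforms this Taylor polynomial into the truncation of $\mathcal K$, up to terms of degree $P+1$.

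Truncate also $I(t),\beta(t)$ at degree $P$, and put $\theta=\alpha$, $y=A-A(t)$, $z=(\beta-\beta(t),B-B(t))$. The Hamiltonian becomes

$$\text{const}+\omega\cdot y+\tfrac12y\cdot S_1y+z\cdot S_2y+\tfrac12z\cdot Q_*z+O_3(y,z)+O(\gamma_0^{b+2}),$$

where the polynomials $S_1(t),S_2(t),Q_*(t)$ are the truncated blocks of the formal Hessian.

Let $\Xi=-Q_*^{-1}S_2=O(t_0^{-\ell})$. The time-one map of $z\cdot\mathsf J^{-1}\Xi y$ sends $z$ to $z+\Xi y$ and moves $\theta$ by $O(t_0^{-2\ell}\gamma_0^{1/2})=o(1)$. It removes $S_2$ and replaces $S_1$ by $T_*=S_1-S_2^{\mathsf T}Q_*^{-1}S_2$. The matrix $T_*^{-1}$ is a block of the inverse of the full Hessian, so it is $O(t_0^{-\ell})$. Let $\Phi_t^0$ be the composition of the three maps. Cauchy's estimates give (i), and (ii) holds by construction.

Since $\mathcal K=h(I)$ at $\varepsilon=0$, the matrix $Q_*(0)\mathsf J$ is nilpotent. On the other hand $\det Q_*(t)$ vanishes to order at most $\ell$. Hence each $\lambda_j$ is a convergent Puiseux series whose leading exponent lies in $(0,\ell]$. It follows that $C^{-1}t_0^{\ell-1}\le|\lambda_j'|\le Ct_0^{-1}$ and $|\lambda_j''|\le Ct_0^{-2}$ on $D(J)$. This gives (iii). ∎

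## 3. Resonances between normal frequencies

In Sections 3–5, $c$ denotes positive exponents depending *only on $r$ and $s$*. Constants $C$ may depend on all the fixed data, but not on $t$ or on the small parameter $\gamma$. Thus $C\le\gamma^{-1}$ for $\gamma$ small.

Put $L=(7m)^m$. Let $N=N(\gamma)$ be the largest integer $N\le\gamma^{-1}$ with $\Gamma(LN)\ge\gamma$, and let $\Delta=\Delta(\gamma)=N^{-1}\log(1/\gamma)\ge\gamma$. The Bryuno condition implies (Appendix A2) that for $q\ge2$

$$\sum_{n\ge0}\Delta(\gamma_0^{q^n})\to0\qquad\text{as }\gamma_0\to0.\tag{3.1}$$

For vector or matrix functions let $\|X\|_\sigma=\sum_\nu|X_\nu|e^{\sigma|\nu|}$, where $|X_\nu|$ is the sum of the moduli of the entries. Let $\mathsf T_N$ be the truncation to the harmonics $|\nu|\le N$. Then

$$\|X-\mathsf T_NX\|_{\sigma-j\Delta}\le\gamma^j\|X\|_\sigma,\qquad\|X\|_{\sigma-\gamma}\le C\gamma^{-r}\sup_{|\operatorname{Im}\theta_l|<\sigma}|X|.\tag{3.2}$$

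By the Cayley–Hamilton theorem, an invertible operator $\mathcal L$ on *any* normed space of dimension $n$ satisfies

$$\|\mathcal L^{-1}\|\le2^n\|\mathcal L\|^{n-1}/|\det\mathcal L|.\tag{3.3}$$

**Definition 2.** *Fix* labels *$\nu_1,\dots,\nu_m\in\mathbb Z^r$. A vector function has* degree *$\mu$ if its $j$-th entry is a multiple of $e^{i(\mu+\nu_j)\cdot\theta}$. A matrix function has degree $\mu$ if its $(j,l)$ entry is a multiple of $e^{i(\mu+\nu_j-\nu_l)\cdot\theta}$. A matrix function $G$ of degree $0$ is called* graded. *Its* exponents *are the eigenvalues of $\widehat G=G-\Lambda$, where $\Lambda=i\operatorname{diag}(\omega\cdot\nu_j)$.*

Graded matrices form an algebra. Each is conjugate to its value at $\theta=0$ by $\operatorname{diag}(e^{i\nu_j\cdot\theta})$, so its eigenvalues do not depend on $\theta$. Every function is the sum of its parts of the various degrees, and its norm is the sum of their norms. For a vector $g$ and a matrix $X$ of degree $\mu$,

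$$(\partial_\omega-G)g=(i\omega\cdot\mu-\widehat G)g,\qquad\partial_\omega X-[G,X]=i\omega\cdot\mu\,X-[\widehat G,X].\tag{3.4}$$

We shall consider operators of the form

$$Z^{-1}(\partial_\omega-Q\mathsf J)Z=\partial_\omega-G-R,\qquad\|Z^{\pm1}\|_\sigma,\ \|G\|_\sigma\le\gamma^{-1},\qquad\|R\|_\sigma\le2\gamma^a,\tag{3.5}$$

where $G$ is graded, with labels $|\nu_j|\le mN$ and exponents $\lambda_j$. The integer $a$ is fixed later.

**Lemma 2.** *Assume (3.5) and*

$$|\lambda_j-i\omega\cdot\mu|\ge\gamma^{r+4}\qquad\text{for all }j\text{ and all }|\mu|\le(m+1)N.\tag{3.6}$$

*Then there is a linear operator $\mathcal P$, holomorphic in the data, such that*

$$\|\mathcal Pg\|_\sigma\le\gamma^{-c}\|g\|_\sigma,\qquad\|(\partial_\omega-Q\mathsf J)\mathcal Pg-g\|_{\sigma-a\Delta}\le\gamma^{a-c}\|g\|_\sigma.$$

*Proof.* Let $\Pi$ project onto the degrees $|\mu|\le(m+1)N$. By (3.3), (3.4) and (3.6), $\partial_\omega-G$ has an inverse $\mathcal P_0$ on the range of $\Pi$, of norm at most $\gamma^{-c}$. For $\mathcal P=Z\mathcal P_0\Pi Z^{-1}$ we get

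$$(\partial_\omega-Q\mathsf J)\mathcal P-1=-Z(1-\Pi)Z^{-1}-ZR\mathcal P_0\Pi Z^{-1}.$$

The range of $1-\Pi$ contains only harmonics $|\nu|>N$, so (3.2) applies. ∎

The next lemma reduces $R$ without any non-resonance hypothesis on the exponents. Shifting resonant exponents is Eliasson's device [E]. Keeping the resonant harmonics in the normal form follows Xu and You [XY], and removing the others by a fixed point follows Hou and You [HY].

**Lemma 3.** *There is an integer $c_1=c_1(r,s)$ such that the following holds for $a\ge c_1$ and $\gamma$ small. Let $G(t)$ be as in (3.5) for $|t-t_*|<\gamma/2$, with fixed labels and holomorphic exponents satisfying $|\lambda_j'|\le\gamma^{-1}$. Let $R(t)$ be as in (3.5) on a concentric disc $D$ of radius at most $\gamma^{c_1}$. Then there are $V(t),\widetilde G(t)$ on $D$ such that:*

*(i) $V^{-1}(\partial_\omega-G-R)V=\partial_\omega-\widetilde G$ and $\|V^{\pm1}\|_\sigma,\|\widetilde G\|_\sigma\le\gamma^{-c_1}$;*

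*(ii) $G_+=\mathsf T_N\widetilde G$ is graded, with fixed labels of length at most $mN$;*

*(iii) there is a list of at most $m^3$ functions $\lambda_j(t)+\mathrm{const}$, with constants $O(N)$, such that for each $t\in D$ each exponent of $G_+(t)$ is within $\gamma^{a/m-c_1}$ of one of them.*

*Proof. Choice of the shifts.* Evaluate the exponents at $t_*$, and put $\gamma'=\gamma/(3m)$ and $N_n=(7m)^nN$. For $0\le n\le m$, join $j$ and $l$ if $|\lambda_j-\lambda_l-i\omega\cdot\mu|<\gamma'$ for some $|\mu|\le N_n$. The partition into connected components becomes coarser as $n$ grows. So we can fix $n<m$ such that $n$ and $n+1$ give the same partition.

Adding the vectors $\mu$ along paths, we find $\mu_j$ with $|\mu_j|\le mN_n$ such that the numbers $\tilde\lambda_j=\lambda_j-i\omega\cdot\mu_j$ differ by at most $2m\gamma'$ within each component. Then

$$|\tilde\lambda_j-\tilde\lambda_l-i\omega\cdot\mu|\ge\gamma'\qquad\text{for all }j,l\text{ and }0<|\mu|\le5mN_n.\tag{3.7}$$

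Within a component this follows from $|\omega\cdot\mu|\ge\gamma$. Between components it follows from $|\mu+\mu_j-\mu_l|\le N_{n+1}$. Taking $\mu=\mu_l-\mu_j$, we see that $|\lambda_j-\lambda_l|\ge\gamma'$ whenever $\mu_j\ne\mu_l$. For $|t-t_*|<\gamma^3$ these inequalities hold with $\gamma'/2$.

*Block diagonalization.* Let $P_\mu(t)$ be the spectral projection of $\widehat G$ for the eigenvalues with $\mu_j=\mu$. It is the integral of the resolvent along a contour at distance at least $\gamma'/4$ from the spectrum. Hence it is graded, and $\|P_\mu\|_\sigma\le\gamma^{-c}$ by (3.3).

Expand $1=\det\sum_\mu P_\mu(t_*)$ by columns. We find a choice $\pi(1),\dots,\pi(m)$ among the $\mu_j$ such that the graded matrix $U$, whose $j$-th column is that of $P_{\pi(j)}$, has $|\det U(t_*)|\ge m^{-m}$. By Cauchy's estimate $|\det U|\ge m^{-m}/2$ on $D$, if $c_1$ is large. Thus $\|U^{\pm1}\|_\sigma\le\gamma^{-c}$.

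Since $\partial_\omega U=[\Lambda,U]$, conjugation by $U$ replaces $G$ and $R$ by

$$G'=U^{-1}\widehat GU+\Lambda,\qquad R'=U^{-1}RU.$$

The entry $G'_{jl}$ vanishes unless $\pi(j)=\pi(l)$. Therefore $G'$ is graded also for the labels $\nu_j'=\nu_j+\pi(j)$, which have length at most $2mN_n$. For these labels its exponents are the $\tilde\lambda_j$.

*Elimination.* Use the labels $\nu'_j$, and let $\Pi$ project onto the degrees $0<|\mu|\le5mN_n$. By (3.3), (3.4) and (3.7), the operator $\mathcal LY=\partial_\omega Y-[G',Y]$ has an inverse of norm at most $\gamma^{-c}$ on the range of $\Pi$. Conjugation by $1+Y$ replaces $R'$ by $\widetilde R$ precisely when

$$\mathcal LY+\widetilde R=R'+R'Y-Y\widetilde R.$$

Put $Y=\mathcal L^{-1}\Pi X$ and $\widetilde R=(1-\Pi)X$, so that the left side is $X$. If $c_1$ is large then $\|\mathcal L^{-1}\|\,\|R'\|_\sigma\le1/10$, and the right side is a contraction of the ball $\|X\|_\sigma\le2\|R'\|_\sigma$. Its fixed point gives (i), with $V=U(1+Y)$ and $\widetilde G=G'+\widetilde R$.

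*Truncation.* The degrees $|\mu|>5mN_n$ contain only harmonics longer than $N$. Hence $G_+$ is graded for the labels $\nu_j'$. At $\theta=0$ it differs from $G'$ by at most $\gamma^{-c}(\gamma^a+e^{-\sigma N})$, and $e^{-\sigma N}=\gamma^{\sigma/\Delta}\le\gamma^a$. Each exponent $\lambda$ of $G_+$ therefore satisfies $\prod_j|\lambda-\tilde\lambda_j|\le\gamma^{a-c}$.

Finally, join $j$ and $l$ when $|\nu_j'-\nu_l'|\le N$. The matrix $G_+$ is block diagonal for the components of this graph. In each component, subtract one of its labels from all of them. The new labels have length at most $mN$, and the exponents of each block are shifted by a constant. This proves (ii) and (iii). ∎

## 4. Reduction of the error

The following is a version of Kolmogorov's step in which $Q$ and $T$ may depend on $\theta$.

**Lemma 4.** *There is $c_2=c_2(r,s)$ such that the following holds for $a\ge c_2$ and $\gamma$ small. Let $H$ be real and of the form (2.1) on $\mathcal O(\sigma,\varrho)$, with $2\gamma\le\varrho\le1$. Assume (3.5), (3.6) and*

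$$|H|\le\gamma^{-1},\qquad|\langle T\rangle^{-1}|\le\gamma^{-1},\qquad|E|\le\delta\le\gamma^a.$$

*Then there is a real canonical map $\phi$ on $\mathcal O(\sigma-5a\Delta,\varrho-\gamma)$ such that $H_+=H\circ\phi$ satisfies*

$$|E_+|\le\gamma\delta,\qquad|\phi-\mathrm{id}|,\ |T_+-T|,\ \|Q_+-Q\|_{\sigma-5a\Delta}\le\gamma^{-c_2}\delta.$$

*Holomorphic dependence on $t$ is preserved.*

*Proof.* Let $\phi$ be the time-one map of

$$\chi=\xi\cdot\theta+\chi_0(\theta)+\chi_1(\theta)\cdot y+\chi_2(\theta)\cdot z+z\cdot\chi_3(\theta)y,$$

with $\xi$ constant. The error of $H+\{H-E,\chi\}$ vanishes if

$$\begin{aligned}\partial_\omega\chi_0&=E_0,&\partial_\omega\chi_1&=E_1-T(\xi+\partial_\theta\chi_0),\\(\partial_\omega-Q\mathsf J)\chi_2&=E_2,&(\partial_\omega-Q\mathsf J)\chi_3&=E_3+E_3'.\end{aligned}$$

Here $z\cdot E_3'y$ is the part of $\{H-E,\chi-z\cdot\chi_3y\}$ which is bilinear in $y$ and $z$. It does not involve $\chi_3$, so the system is triangular.

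Solve the first two equations for the harmonics $|\nu|\le N$, choosing $\xi=\langle T\rangle^{-1}\langle E_1-T\partial_\theta\chi_0\rangle$. The divisors are at least $\gamma$. Solve the last two approximately by Lemma 2. Since the equations are real, we may replace each solution $g(\theta,t)$ by $\frac12\big(g(\theta,t)+\overline{g(\bar\theta,\bar t)}\big)$.

By (3.2) and Cauchy's estimates, with margins of order $\gamma$, the vector field of $\chi$ and its derivatives are at most $\gamma^{-c}\delta$. The four residuals are at most $\gamma^{a-c}\delta$. Taylor's formula gives

$$H\circ\phi=H+\{H-E,\chi\}+O(\gamma^{-c}\delta^2).$$

Hence $|E_+|\le\gamma^{a-c}\delta\le\gamma\delta$, and the other bounds follow as well. The width lost is at most $4a\Delta+c\gamma\le5a\Delta$. ∎

## 5. The iteration and the excluded values of $\varepsilon$

We choose integer constants in the following order:

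- $q=2(c_1+r+6)$;
- $a$ large in terms of $r,s,q$;
- $b$ large in terms of $r,s,q,a,k$;
- $k_0=2qb$ and $M=\max\{8\ell,pk+1\}$.

Fix $\sigma<\sigma_0<\kappa$ and a small $t_0$. Put $\gamma_0=t_0^M$, $\varrho_0=\gamma_0^{1/2}$ and

$$\gamma_{n+1}=\gamma_n^q,\qquad\sigma_{n+1}=\sigma_n-6qab\,\Delta(\gamma_n),\qquad\varrho_{n+1}=\varrho_n-qb\gamma_n.$$

By (3.1), $\sigma_n>\sigma$ and $\varrho_n>\varrho_0/2$ for all $n$.

We construct nested families of intervals, those of level $n$ having length $\gamma_n$. Level $0$ is obtained by cutting $[t_0/2,t_0]$ into such intervals. Here and below, the last incomplete piece of a subdivision is discarded.

**Inductive assumption.** *For each interval $J$ of level $n$ the following holds on $D(J)$, with $\gamma=\gamma_n$.*

*(i) There are real canonical maps $\Phi^n_t$ from $\mathcal O(\sigma_n,\varrho_n)$ into the compact set of Lemma 1 such that $\mathcal H^J_t\circ\Phi^n_t$ has $|E|\le\gamma^b$ and $|T-T_*|\le\gamma_0+\sum_{l<n}\gamma_l$.*

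*(ii) Its matrix $Q$ satisfies (3.5) on the strip of width $\sigma_n$, with fixed labels and $\|R\|_{\sigma_n}\le\gamma^a$.*

*(iii) The exponents of $G$ are holomorphic, and each exponent $\lambda$ satisfies*

$$\min_j|\lambda'(t)-v_j|\le\gamma_0^{1/2}+\sum_{l<n}\gamma_l,$$

*where the $v_j$ belong to the interval of level $0$ containing $J$.*

For $n=0$ this follows from Lemma 1, applied on a slightly wider strip, with $Z=1$, $G=Q_*\mathsf J$ and zero labels.

By (iii), the connected set $\lambda'(D(J))$ lies in a union of $m$ discs of radius $2\gamma_0^{1/2}$. It is therefore within $4m\gamma_0^{1/2}$ of a single $v_j$. Integrating along segments gives

$$\gamma|t-t'|\le|\lambda(t)-\lambda(t')|\le\gamma^{-1}|t-t'|,\qquad t,t'\in D(J).\tag{5.1}$$

We pass to level $n+1$ in five steps.

*Step 1: the first Mel'nikov condition.* Cut $J$ into intervals $J'$ of length $\gamma^{q/2}$. Keep $J'$ if (3.6) holds at its centre with $2\gamma^{r+4}$ on the right. By (5.1), condition (3.6) then holds on $4D(J')$.

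For each of the at most $C\gamma^{-r}$ pairs $(j,\mu)$, the offending centres form a set of diameter at most $4\gamma^{r+3}$, again by (5.1). So the length discarded is at most $C\gamma^3$.

*Step 2: the error.* Apply Lemma 4 on $4D(J')$, $qb$ times in succession. The total change of $Q$ and $T$ is at most $2\gamma^{b-c_2}$. We keep $Z$ and $G$ fixed and put the change of $Q$ into $R$. For $b$ large, the hypotheses of the lemma hold throughout. Composing $\Phi_t^n$ with the resulting maps defines $\Phi_t^{n+1}$. The error is now at most $\gamma^{qb+b}$, and Cauchy's estimate gives

$$|\Phi^{n+1}_t-\Phi^n_t|\le\gamma^{b-c}.\tag{5.2}$$

*Step 3: the linear part.* Apply Lemma 3 on $4D(J')$ and put $Z_+=ZV$. Then $\|Z_+^{\pm1}\|,\|G_+\|\le\gamma^{-q/2}$. After a loss of width $(qa+c_1+1)\Delta$, the remainder $R_+=\widetilde G-G_+$ has norm at most $\gamma^{qa+1}$.

Replace $G_+(t)$ by its Taylor polynomial of degree $C\log(1/\gamma)$ at the centre of $J'$. For $C$ large the difference is at most $\gamma^{qa+1}$ on $D(J')$, and we add it to $R_+$. Comparing characteristic polynomials, we see that (iii) of Lemma 3 still holds, with distance $\gamma^{a/m-c}$.

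*Step 4: the derivatives of the exponents.* The characteristic polynomial of $\widehat G_+$ is now a polynomial in $(\lambda,t)$, monic in $\lambda$. The discriminant of its square-free part is a non-zero polynomial in $t$, of degree at most $C\log(1/\gamma)$.

Cut $J'$ into intervals $J''$ of length $\gamma^q$, each with its own margin of length $\gamma^{q+2}$ on both sides. Discard the margins, and discard $J''$ if $2D(J'')$ contains a zero of the discriminant. This removes at most a fraction $C\gamma^2$ of $J'$. The remaining $J''$ are the intervals of level $n+1$. On $2D(J'')$ the exponents of $G_+$ are holomorphic.

Let $\lambda_+$ be one of them, let $t\in D(J'')$, and put $\eta=\gamma^{a/(4m)}$. For $a$ large, at each of the points $t+j\eta$, $0\le j\le m^3$, the exponent $\lambda_+$ is within $\eta^2$ of a function in the list of Lemma 3. Two of these points share the same function. Thus some $g=\lambda_+-\lambda_l-\mathrm{const}$ has modulus at most $\eta^2$ at two points at distance at least $\eta$.

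Since $|g|\le\gamma^{-c}$ on $2D(J'')$, we have $|g''|\le C\gamma^{-c-2q}$ on the segment containing these points. Hence, for $a$ large,

$$|\lambda_+'(t)-\lambda_l'(t)|\le2\eta+C\eta\gamma^{-c-2q}\le\gamma.$$

This is (iii) at level $n+1$.

*Step 5: the new Taylor polynomial.* On $D(J'')$ we have $|\mathcal H^{J''}_t-\mathcal H^J_t|\le C\gamma^{k_0+1}$. Passing to $\mathcal H^{J''}_t$ therefore changes $E$, $T$ and $R_+$ by at most $\gamma^{2qb-q-c}\le\gamma^{qb+1}$. Thus (i) and (ii) hold at level $n+1$.

*Proof of Theorem 2.* Carry out the construction for all small $t_0=2^{-j}$. Let $\mathcal E$ consist of the numbers $t^p$ such that $t$ belongs to an interval of every level.

For such $t$, the maps $\Phi^n_t$ converge on $\mathcal O(\sigma,\varrho_0/2)$ by (5.2). The limit $\Phi^\infty_t$ is canonical, and $\mathcal H\circ\Phi^\infty_t$ has zero error. So $\Phi^\infty_t(\psi,0,0)$ is an invariant torus, which proves (i).

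The passage from level $n$ to level $n+1$ removes at most a fraction $\gamma_n$ of each interval. The total length removed from $[t_0/2,t_0]$ is thus at most $2t_0^M$. Since $M>pk$, summing over $t_0$ gives (ii).

For each interval $J''$ of level $n+1$, multiply $(\Phi_t^{n+1}-\Phi_t^n)(\psi,0,0)$ by a smooth cut-off in $t$, equal to $1$ on $J''$ and supported in $J''$ and its margins. By (5.2) and Cauchy's estimates, the product has $C^k$ norm at most $C\gamma_n^{b-c-k(q+2)}\le\gamma_n$. At each level the supports do not overlap. The sum over all intervals, all levels and all $t_0$ therefore converges in $C^k$, up to $t=0$, where it vanishes. Adding $\Phi^0_t(\psi,0,0)$ gives a $C^k$ family which equals $\Phi^\infty_t(\psi,0,0)$ for $t^p\in\mathcal E$. This proves (iii). ∎

## 6. Perturbations without surviving tori

We consider the equations $\ddot\varphi=-\partial F(\varphi)$. It suffices to treat $s=2$, because $F$ can be taken independent of any further angles $\beta_j$. In this section integer vectors carry the Euclidean norm, and $|\beta|=\max_j|\beta_j|$.

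We shall arrange that a regular torus can only lie near one of four values of $\beta$. Near each of them there will be an oscillation of frequency $\omega\cdot\nu$, isochronous to very high order, which we force at resonance. A static potential cannot achieve this at its maximum. There we use the magnetic force created by a rapidly oscillating potential (compare [KL]) to produce a Lagrangian of Mañé's form $\frac12|\dot x-X(x)|^2$ [M], with $X$ a rigid rotation in the slow variables.

**Lemma 5.** *Let $x=(\alpha_1,z)\in\mathbb T\times\mathbb R^2$ and $X=\partial_{\alpha_1}+\frac12\delta^2(z_1\partial_{z_2}-z_2\partial_{z_1})$. For each $n$ there is a real map $\Psi=\mathrm{id}+\sum_{1\le k<4n}\delta^kw_k$ such that the one-form $\vartheta=X\Psi\cdot d\Psi$ satisfies $d\vartheta=O(\delta^{4n})$. The $w_k$ are trigonometric polynomials in $\alpha_1$, with coefficients analytic near $z=0$.*

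The proof is in Appendix A3.

Let $\omega\in\{1\}\times[0,1]^{r-1}$, and suppose that $\nu\in\mathbb Z^r$, with $N=|\nu|$, satisfies

$$0<\Omega:=\omega\cdot\nu\le N^{-8r-24},\qquad|\omega\cdot\mu|\ge N^{-r-2}\quad\text{for }0<|\mu|<N.\tag{6.1}$$

Put $W=(\sin\beta_1+\sin\beta_2)\cos(\nu\cdot\alpha)$.

**Lemma 6.** *For each $n\ge4$ there is $N_0(n)$, depending only on $n$ and $r$, with the following property. If (6.1) holds and $N\ge N_0(n)$, there is a real trigonometric polynomial $F'$, bounded by $1/n$ on the strip of width $n$, such that $F=F'+\Omega^nW$ has no regular invariant torus.*

*Proof.* Constants $C$ depend only on $n$ and $r$, and $o(1)$ refers to $N\to\infty$. Put

$$\delta=\sqrt{2\Omega},\qquad\eta=\Omega^n,\qquad\rho=N^{-1/(r+2)},$$

and let $K$ be the least integer with $\rho^K\le\eta^2$. Then $K=o(\log(1/\delta))$, so that $C^K=\delta^{-o(1)}$.

*The potential.* We attach a local model $F_e$ to each $e\in\{0,\pi\}^2$. For $e\ne0$, choose an index $j(e)$ with $e_{j(e)}=\pi$ and put $F_e=\frac12\Omega^2(\beta_{j(e)}-\pi)^2$. For $e=0$, let $F_0(\alpha_1,\beta)$ be the Taylor polynomial in $\delta$, of degree $4n$, of $\frac12(1-|X\Psi|^2)\circ\Psi^{-1}$. All four models are $O(\delta)$ on fixed complex domains.

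Let $c_e=\prod_j\cos^{2K+4}\frac12(\beta_j-e_j)$. Let $P_e$ be the Taylor polynomial of degree $2K+2$ of $F_e/c_e$ in the local coordinates $\sin(\beta_j-e_j)$. Then $V=\sum_ec_eP_e$ is a trigonometric polynomial. By Cauchy's estimates it is bounded by $C^K\delta$ on the strip of width $n$. Moreover $V-F_e$ vanishes to order $2K+3$ at $\beta=e$. Therefore, for real arguments,

$$|\partial V|\le\delta^{3/4},\qquad|\partial(V-F_e)|\le\delta^{3/4}|\beta-e|^{2K+2}\quad\text{if }|\beta-e|\le C^{-1}.\tag{6.2}$$

Define the trigonometric polynomial $U(\beta)$ by $U(0)=0$ and $\partial_jU=-\delta^{1/2}\sin^{2K+1}\beta_j$. We take $F'=U+V$, which is at most $C^K\delta^{1/2}=o(1)$ on the strip of width $n$.

*Localization.* Suppose that $u=(\mathbf a,\mathbf b)$ is a regular invariant torus. Translating $\psi$, we may assume $\langle\mathbf a\rangle=0$. We estimate the harmonics $|\mu|\ge N$ of $u$ by regularity. For the others we use $\partial_\omega^2u=-\partial F=O(\delta^{1/2})$ and (6.1). This gives

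$$\|u-\langle u\rangle\|_{L^2}\le\frac1{4N}+CN^{2r+4}\delta^{1/2}=\frac{1+o(1)}{4N}.\tag{6.3}$$

It follows that $|u-\langle u\rangle|\le\rho$ everywhere. Otherwise the Lipschitz bound would make the square of the left side at least $\rho^{r+2}/C=1/(CN)$.

The function $g=\cos(\nu\cdot\psi)+\sin(\nu\cdot\psi)$ has $L^2$ norm $1$. So (6.3) also gives, on the torus,

$$\langle g\cos(\nu\cdot\alpha)\rangle\ge\tfrac12-\|\nu\cdot\mathbf a\|_{L^2}\ge\tfrac14-o(1).\tag{6.4}$$

Let $e$ be the point of $\{0,\pi\}^2$ nearest to $\langle\mathbf b\rangle$, modulo $2\pi$, and let $D=|\langle\mathbf b\rangle-e|$ be attained at the index $l$. If $D\ge2\rho$, then $\sin\mathbf b_l$ has constant sign and modulus at least $D/4$. The average of the equation for $\beta_l$ then gives $\delta^{1/2}(D/4)^{2K+1}\le C\delta^{3/4}$. In either case $D=o(1)$, so (6.2) applies on the whole torus.

*The case $e\ne0$.* If $D\ge2\rho$, the terms $\partial_lU$ and $\partial_lF_e$ cannot have opposite signs. The same averaged equation gives

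$$\delta^{1/2}(D/4)^{2K+1}\le\delta^{3/4}(2D)^{2K+2}+\eta.$$

The first term on the right is $o(1)$ times the left side, so it is $o(\eta)$. Hence $\partial(V-F_e)=o(\eta)$ on the torus. This is also true if $D<2\rho$, by the choice of $K$.

Let $\xi=\mathbf b_{j(e)}-\pi$. If $|\langle\xi\rangle|\ge2\rho$, the averaged equation for $\xi$ gives $\Omega^2\rho\le2\eta$, which is false. So $|\xi|\le3\rho$ and $\partial_{j(e)}U=O(\eta^2)$. The equation becomes

$$\partial_\omega^2\xi+\Omega^2\xi=\eta\big(\cos(\nu\cdot\alpha)+o(1)\big).$$

The left side is orthogonal to $g$. This contradicts (6.4).

*The case $e=0$.* Extend $\Psi$ by the identity in $\alpha_2,\dots,\alpha_r$, and add $\sum_{j\ge2}\omega_j\partial_{\alpha_j}$ to $X$. This adds a closed form to $\vartheta$. In the coordinates $x=\Psi^{-1}(\varphi)$, with $v=\dot x-X(x)$,

$$\tfrac12|\dot\varphi|^2-F_0(\varphi)=\tfrac12|d\Psi\,v|^2+\vartheta(\dot x)+\text{const}+O(\eta^2).$$

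The last term is a function of $x$ whose derivatives are $O(\eta^2)$, and $d\vartheta=O(\eta^2)$ by Lemma 5.

Write the torus as $x=(\psi+\tilde{\mathbf a},z)$, so that $(\tilde{\mathbf a},z)=u+O(\delta)$. Identifying $\mathbb R^2$ with $\mathbb C$, we have $v=(\partial_\omega\tilde{\mathbf a},\ \partial_\omega z-i\Omega z)$. A $C^1$ variation $\xi=(\xi_\alpha,\xi_z)$ of $x$ changes $v$ by $\xi^\sharp=(\partial_\omega\xi_\alpha,\ \partial_\omega\xi_z-i\Omega\xi_z)$. Multiply the Euler–Lagrange equations by $\xi$, with $|\xi|\le1$, and average over $\psi$. The result is

$$\langle d\Psi\,v\cdot d\Psi\,\xi^\sharp\rangle+O(\delta\langle|v|^2\rangle)=\langle\partial(U+V-F_0+\eta W)\cdot d\Psi\,\xi\rangle+O(\eta^2).\tag{6.5}$$

First take $\xi=(\tilde{\mathbf a},z)$. Then $\xi^\sharp=v$ and $d\Psi\,\xi=u+O(\delta)$. At points where $|\mathbf b|\ge\rho$ we have

$$\partial U\cdot d\Psi\,\xi\le-\delta^{1/2}(|\mathbf b|/2)^{2K+2},$$

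and by (6.2) this outweighs the contribution of $V-F_0$. At the other points both contributions are $O(\eta^2)$. So (6.5) gives

$$\langle|v|^2\rangle\le CN\eta.$$

In particular $\Omega|\langle z\rangle|\le C\sqrt{N\eta}\le C\sqrt N\,\Omega^2$. Hence $|\mathbf b|\le2\rho$ everywhere, and $\partial(U+V-F_0)=O(\eta^2)$ on the torus.

Now take $\xi=(0,e^{i\nu\cdot\psi})$, for which $\xi^\sharp=0$. Then (6.5) becomes

$$O(\delta N\eta)=\eta\big(\langle g\cos(\nu\cdot\alpha)\rangle+o(1)\big).$$

Since $\delta N=o(1)$, this again contradicts (6.4). ∎

*Proof of Theorem 3.* Appendix A2 provides a Bryuno vector $\omega$ and, for all large $j$, vectors $\nu^{(j)}$ satisfying (6.1) with $N\ge\max\{j,N_0(2rj^3)\}$ and $\Omega\le e^{-N/j^2}$. Apply Lemma 6 with $n=2rj^3$. On the strip of width $j$,

$$|\Omega^nW|\le2e^{-2rjN+j+\sqrt r\,jN}\to0.$$

This proves (i).

Appendix A2 also provides a Diophantine vector for which (6.1) has solutions with $N$ arbitrarily large. For each $n$ apply Lemma 6 with $N$ so large that the $C^n$ norm of $\Omega^nW$, which is at most $C(n)N^{n-(8r+24)n}$, is less than $1/n$. This proves (ii). ∎

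*Remark.* Take $\omega$ as in (i). Let $\chi_l$ be a smooth function supported in $(2^{-l-1},2^{-l})$ and equal to $1$ there outside a set of measure $2^{-l^2}$. If $j_l$ grows fast enough, $\varepsilon f=\sum_l\chi_l(\varepsilon)F^{(j_l)}$ defines a family (1.4) which is flat at $\varepsilon=0$. Every constant $\beta_0$ gives a degenerate formal equilibrium. But the values in $(0,\varepsilon)$ for which a regular torus exists have measure $O(\varepsilon^k)$ for every $k$. So Theorem 2 fails without non-degeneracy.

## 7. Concluding remarks

For the families (1.4) with a Bryuno vector, non-degeneracy to any finite order implies persistence for most $\varepsilon$. Without it, persistence can fail for most $\varepsilon$.

Three questions are not settled here.

(1) The potentials in Theorem 3 are not multiples of a single function. We neither prove nor disprove that, for a *fixed* analytic $f$ in (1.1) which is degenerate to all orders, a torus survives for small $\varepsilon$. The proof of Theorem 2 breaks down at Lemma 1: a normal frequency vanishing to all orders gives no lower bound on its derivative.

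(2) Theorem 3 concerns regular tori. It does not exclude tori (1.3) with large derivatives. For Diophantine $\omega$ it gives perturbations which are small in $C^\infty$ only, and the analytic case remains undecided.

(3) We do not know whether $\mathcal E$ in Theorem 1 can be a whole interval if one asks only for $C^\infty$ tori.

## Appendix A1. A brief review of earlier results

*Fixed rotation vector.* Hyperbolic tori at a non-degenerate critical point of $f_0$ were constructed by Treshchëv [T]. Elliptic and mixed tori were obtained in [JLZ], [GG] and [Ge, Theorem 2], under non-degeneracy conditions on the normal frequencies. The last of these is the closest earlier result to Theorem 1. It is remarked there that distinctness could be weakened to a splitting of the frequencies at some finite order. Theorems 1 and 2 require no splitting at any order. For $s=1$, Gallavotti, Gentile and Giuliani [GGG] treated a class of degenerate critical points by fractional series, and Definition 1 is modelled on their expansion.

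*Varying rotation vector.* Multiple normal frequencies were handled by Bourgain [B] and by Xu and You [XY], and for (1.1) in [Ge, Theorem 1]. Higher-order degeneracy was studied by Qian, Li and Yang [QLY]. These works exclude rotation vectors, whereas here $\omega$ is prescribed.

*No hypothesis of non-degeneracy.* Besides Cheng's theorem [C] for $s=1$, there is the theorem of Corsi and Gentile [CG] for forced rotators, with any $s$ and Bryuno $\omega$. It assumes time reversibility, which cancels the term of the self-energy that is linear in the frequency. A term of this kind is the magnetic force used in Section 6. Trujillo [Tr] considers arbitrary small perturbations of a class of non-convex Hamiltonians with Diophantine $\omega$. That class does not contain (1.1).

## Appendix A2. Arithmetic properties

*Proof of (3.1).* Let $\gamma_n=\gamma_0^{q^n}$. If $2^j\le N(\gamma_n)<2^{j+1}$, the maximality of $N(\gamma_n)$ gives

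$$\log(1/\gamma_n)\le u_j:=\log2^{j+1}+|\log\Gamma(2^{j+1}L)|.$$

The numbers $\log(1/\gamma_n)$ grow geometrically, so these values of $n$ contribute at most $2^{1-j}u_j$ to the sum. The series $\sum_j2^{-j}u_j$ converges by (1.2). Since $N(\gamma_0)\to\infty$ as $\gamma_0\to0$, only its tail occurs.

*The vectors of Theorem 3.* Let $\omega_1=1$. Let $\omega_2\in(0,1)$ have partial quotients $a_k$ and convergents $p_k/q_k$. By the Borel–Cantelli lemma, for almost every choice of the other components there is $C$ such that $|\omega\cdot\mu|\ge C^{-1}|\mu|^{-r-1}$ whenever $(\mu_3,\dots,\mu_r)\ne0$. With such a choice, $\omega$ is Bryuno or Diophantine if $(1,\omega_2)$ is.

Take $\nu=\pm(-p_k,q_k,0,\dots,0)$, with the sign that makes $\Omega>0$. Then $q_k\le N\le2q_k$ and $\Omega<1/a_{k+1}$. A vector $\mu=(\mu_1,\mu_2,0,\dots,0)$ with $0<|\mu|<N$ is not parallel to $\nu$, so

$$1\le|\mu_1\nu_2-\mu_2\nu_1|\le N|\omega\cdot\mu|+N\Omega.$$

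For large $k$, the second condition in (6.1) therefore follows from the first.

For the Diophantine example take $a_{k+1}=(2q_k)^{8r+24}$.

For the Bryuno example take all partial quotients equal to $1$, except that $a_{k+1}=\lceil e^{2q_k/j^2}\rceil$ at $k=k_j$. Then $\Omega\le e^{-N/j^2}$ at $k=k_j$. Choose the $k_j$ successively, so large that $N\ge\max\{j,N_0(2rj^3)\}$ and $e^{-N/j^2}\le N^{-8r-24}$. We have

$$\sum_k\frac{\log q_{k+1}}{q_k}\le C+\sum_j\frac2{j^2}<\infty,$$

and the convergence of this series is equivalent to (1.2) for $(1,\omega_2)$ [Ge, Lemma 1].

## Appendix A3. The local model

We prove Lemma 5. Write $\alpha$ for $\alpha_1$, $\langle\cdot\rangle$ for the $\alpha$-mean, and $\nabla$ for the gradient in $(\alpha,z_1,z_2)$. Put $\mathcal R=z_1\partial_{z_2}-z_2\partial_{z_1}$. The coefficient of $\delta^0$ in $\vartheta$ is $d\alpha$. Modulo closed forms, the coefficient of $\delta^k$, $k\ge1$, is

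$$\partial_\alpha w_k\cdot dx+\tau_k,\qquad\tau_k=\sum_{j+l=k}\partial_\alpha w_j\cdot dw_l+\tfrac12(\mathcal R\Psi\cdot d\Psi)_{k-2}.$$

The last term is a coefficient of $\delta^{k-2}$, so it involves only $w_1,\dots,w_{k-2}$.

We use two observations. If $\langle\tau_k\rangle$ is closed, order $k$ is settled by solving $\partial_\alpha w_k\cdot dx=\langle\tau_k\rangle-\tau_k$. Also, adding a gradient to $w_k$ does not spoil order $k$ or the lower orders.

Take $w_1=\nabla S$, with $S=z_1\cos\alpha+z_2\sin\alpha+\zeta(z)\cos2\alpha$. This settles order $1$. Direct computation gives

$$\langle\partial_\alpha w_1\cdot dw_1\rangle=-\tfrac12(z_1dz_2-z_2dz_1)+\big(1+\tfrac12(z_1^2+z_2^2)+8\zeta^2+2|\nabla\zeta|^2\big)\,d\alpha.$$

The first term cancels $\frac12\mathcal Rx\cdot dx$. By the Cauchy–Kovalevskaya theorem there is an analytic $\zeta$ near $0$ with

$$\partial_{z_1}\zeta=\big(1-(\partial_{z_2}\zeta)^2-4\zeta^2-\tfrac14(z_1^2+z_2^2)\big)^{1/2},\qquad\zeta(0,z_2)=0.$$

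With this choice $\langle\tau_2\rangle=3\,d\alpha$ is closed, which settles order $2$.

Let $k\ge3$, and suppose the lower orders are settled. Add $\nabla g$ to $w_{k-1}$, where $\partial_\alpha g=g_1(z)\sin\alpha+g_2(z)\sin2\alpha$. After an integration by parts in $\alpha$, the change of $\langle\tau_k\rangle$ is an exact form plus

$$2\langle\nabla\partial_\alpha g\cdot d\nabla S\rangle=g_1\,dz_2-\big(z_1g_1+\partial_{z_1}g_1+8\zeta g_2+2\nabla\zeta\cdot\nabla g_2\big)\,d\alpha.$$

Choose $g_1$, by an integration in $z_1$, so that the $dz$-part of $\langle\tau_k\rangle$ becomes closed. Then choose $g_2$ so that the coefficient of $d\alpha$ vanishes. This is a linear first-order equation for $g_2$, and it has an analytic solution near $0$ because $\partial_{z_1}\zeta(0)=1$. Order $k$ is thus settled, and Lemma 5 follows after finitely many steps. ∎
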